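# Equilateral and optimally uniform meshes of smooth surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hass and Trnkova approximate a closed surface $F\subset\mathbb R^3$ by meshes that project homeomorphically onto $F$, with angles in $[49.1^\circ,81.8^\circ]$ and edge lengths in $[e,1.58e]$. We show that every face can be an equilateral triangle of side exactly $e$. We also determine the optimal constants when the vertices must lie on $F$, so that normals converge too. The optimal universal ratio of longest to shortest edge is then $2\sin36^\circ=1.1755\ldots$, and the optimal universal angle interval for meshes of uniform size is $[360^\circ/7,72^\circ]$.

## 1. Introduction

Let $F\subset\mathbb R^3$ be a smooth closed connected surface. (Several components can be treated separately.) Let $\nu$ be its outward unit normal, $\rho$ the radius of an embedded open tubular neighbourhood $N$, and $\Pi:N\to F$ the nearest point projection.

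A **mesh over $F$** is a finite embedded triangulated surface $M\subset N$ with flat faces such that

- $\Pi|_M$ is a homeomorphism onto $F$, and
- the star of each vertex is a graph over a plane.

Such a mesh is isotopic to $F$ in $N$, by sliding along normals. Its Hausdorff distance from $F$ is $\max_{x\in M}|x-\Pi(x)|$. Its **edge ratio** is the length of its longest edge divided by that of its shortest edge.

A mesh is **inscribed** if its vertices lie on $F$. By Taylor's theorem, an inscribed mesh with edges $O(e)$ and angles bounded below lies within $O(e^2)$ of $F$, and its face normals are within $O(e)$ of $\nu$. So such meshes converge to $F$ in the piecewise-$C^1$ sense.

### Previous results

The main theorem of Hass and Trnkova [5, Theorem 1.1] gives, for small $e$, meshes over $F$ with angles in $[49.1^\circ,81.8^\circ]$ and edge ratio at most $1.58$, converging in Hausdorff distance. Their second theorem ([5, Theorem 1.2], [6]) gives piecewise-$C^1$ convergence with angles in $[35.2^\circ,101.5^\circ]$, improving Chew's $[30^\circ,120^\circ]$ [3]. They also construct equilateral "pyramid meshes". These have extra components, and $\Pi$ can fail to be injective on them at every scale.

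Colin de Verdière and Marin [4] found the optimal limiting angles of fine geodesic triangulations. The intervals are $[54^\circ,72^\circ]$ in genus $0$, $\{60^\circ\}$ in genus $1$, and $[360^\circ/7,450^\circ/7]$ in higher genus. Their construction is conformal and gives no universal bound on the edge ratio. Theorem C below shows that no such bound is compatible with those intervals. Wasserman [11] recently proved a parametrised version, with acuteness in place of the optimal bounds.

### New results

**Theorem A.** *If $0<e\le\rho^3/(100\operatorname{Area}F)$, there is a mesh over $F$, within Hausdorff distance $1.23e$ of $F$, all of whose faces are equilateral triangles of side $e$.*

Thus for small $e$ all seven conclusions of [5, Theorem 1.1] hold with the angle interval reduced to $\{60^\circ\}$ and the length interval reduced to $\{e\}$. The mesh comes from a local rule on a randomly placed grid. The rule fails with probability less than $100e\operatorname{Area}(F)/\rho^3$.

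For inscribed meshes, put
$$\lambda_1=2\sin36^\circ=1.17557\ldots,\qquad \alpha_1=2\arcsin\frac1{2\lambda_1}=50.34\ldots^\circ,$$
$$\alpha_2=\frac{360^\circ}7=51.42\ldots^\circ,\qquad \lambda_2=\frac{\sin72^\circ}{\sin\alpha_2}=1.21644\ldots$$

**Theorem B.** *Let $j\in\{1,2\}$ and $\varepsilon>0$. For every sufficiently small $e$ there is an inscribed mesh over $F$ with all edge lengths in $[e,(\lambda_j+\varepsilon)e]$ and all angles in $[\alpha_j-\varepsilon,\,72^\circ+\varepsilon]$.*

For example, one family of meshes has piecewise-$C^1$ convergence, edge ratio at most $1.176$, and angles in $[50.3^\circ,72.1^\circ]$. This improves the constants in both theorems of [5] at once.

**Theorem C.** *Fix a genus, a number $Q\ge1$ and an angle $\alpha>0$. There is a surface $F$ of that genus with the following property. Along any sequence of inscribed meshes over $F$ with edge lengths tending to $0$, edge ratio at most $Q$ and angles at least $\alpha$,*
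$$\text{edge ratio}\ge\lambda_1-o(1),\qquad \text{largest angle}\ge72^\circ-o(1),\qquad \text{smallest angle}\le\alpha_2+o(1).$$

An edge ratio of at most $1.9$ already bounds the angles below. So, in every genus, the ratio in Theorem B for $j=1$ and both angle bounds for $j=2$ are best possible.

**Scope.** These results concern fine meshes, as does the projection statement in [5]. We do not improve the coarse-scale statements of [5, Theorem 1.1], namely angle bounds at all scales and isotopy for $e<\rho/2$. We do not estimate the threshold for $e$ in Theorem B.

**Sources of ideas.** Theorem A extracts a surface from a tiling of space, as [5] does. Equilateral panelling, including use of the tetrahedron–octahedron honeycomb, appears in architectural geometry [7, 8]. Theorem B replaces small triangles by flat pieces containing a dislocation, an idea used by Kupferman and Maor [9] in homogenisation. Our main new ingredient there is a dislocation whose triangles meet the sharp bounds. The constant $2\sin36^\circ$ is familiar from grids on the round sphere; see [10].

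## 2. Proof of Theorem A

Let $d$ be the signed distance to $F$, negative inside. It is $1$-Lipschitz. On $N$ it is smooth, with $\nabla d=\nu\circ\Pi$ and $\|\nabla^2d\|\le1/(\rho-|d|)$.

The Gauss curvature satisfies $|K|\le\rho^{-2}$ and $\int|K|\ge4\pi$, so $\operatorname{Area}F\ge4\pi\rho^2$. Hence
$$s:=e/\rho<10^{-3}.$$

### The colouring rule

Take any congruent copy of the face-to-face tiling of $\mathbb R^3$ by regular tetrahedra and octahedra of edge $e$. Its vertices form a face-centred cubic lattice. We use the following standard facts, with $\kappa=\sqrt{3/8}$.

- Each face separates a tetrahedron from an octahedron.
- A tetrahedron with centre $t$ and outward unit normals $v_1,\dots,v_4$ has circumradius $\kappa e$. The adjacent octahedra have centres $o_k=t+\kappa e v_k$.
- The four lines $\mathbb Rv_k$ are the same for all tetrahedra, and $v_k\cdot v_l=-1/3$ for $k\ne l$.
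- There are $2\sqrt2/e^3$ tetrahedra per unit volume.

Colour the closed cells as follows.

> An octahedron with centre $o$ is black if $d(o)<0$, and white otherwise. A tetrahedron with centre $t$ copies the colour of an adjacent octahedron that minimises $|d(o_k)-d(t)|$.

Let $M$ be the union of the faces separating cells of different colours. Equivalently, $M$ is the set of points lying in both a black and a white cell.

Every point of a cell is within $2\kappa e<1.23e$ of the centre that determines its colour. So points with $d<-2\kappa e$ lie only in black cells, and points with $d>2\kappa e$ lie only in white cells. In particular $|d|<1.23e$ on $M$.

Call a tetrahedron **bad** if $|d(t)|\le se$ and at least two of its normals satisfy $|v_k\cdot\nabla d(t)|\le2s$.

**Lemma 1.** *If the tiling is rotated and translated uniformly at random, the expected number of bad tetrahedra is less than $100e\operatorname{Area}(F)/\rho^3$.*

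*Proof.* Fix $k\ne l$. The unit vectors $n$ with $|v_k\cdot n|,|v_l\cdot n|\le2s$ form two spherical patches. Each is a graph over a parallelogram of area $12\sqrt2\,s^2$ lying within $\sqrt{12}\,s$ of the origin, so each has area less than $17s^2$.

There are six pairs $k,l$. So at a fixed point of $N$, the condition on normals holds for a random rotation with probability less than $6\cdot34s^2/(4\pi)=51s^2/\pi$.

The set $\{|d|\le se\}$ has volume at most $2se(1+s^2)^2\operatorname{Area}F<2.01\,se\operatorname{Area}F$. Average first over translations modulo the lattice, and then over rotations. The expectation is at most
$$\frac{2\sqrt2}{e^3}\cdot2.01\,se\operatorname{Area}F\cdot\frac{51s^2}{\pi}<\frac{100\,e\operatorname{Area}F}{\rho^3}.\qquad\square$$

By the hypothesis on $e$, some placement has no bad tetrahedron. Fix one.

**Lemma 2.** *Let $m$ be the unit normal of a face of $M$, pointing from black to white. Then $m\cdot\nabla d>0$ on the whole closed face.*

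*Proof.* Suppose the face separates the tetrahedron centred at $t$ from the octahedron centred at $o_k$, and the tetrahedron copies the colour of $o_l$. The colours of $o_k$ and $o_l$ differ, so the closed ball of radius $\kappa e$ about $t$ meets $F$. On this ball $\|\nabla^2d\|\le1/(\kappa\rho)$.

Put $n=\nabla d(t)$ and $\delta_r=(d(o_r)-d(t))/(\kappa e)$. For each $r$, and each $x$ in the tetrahedron,
$$|\delta_r-v_r\cdot n|\le s/2,\qquad |\nabla d(x)-n|\le s.\tag{1}$$

The rule gives $|\delta_l|\le|\delta_k|$.

- If the tetrahedron is black, then $\delta_k>\delta_l$. Hence $\delta_k>0$, and $m=v_k$.
- If it is white, then $\delta_k<\delta_l$. Hence $\delta_k<0$, and $m=-v_k$.

In both cases (1) gives $m\cdot\nabla d(x)\ge|\delta_k|-3s/2$.

If the lemma failed, we would have $|\delta_l|\le|\delta_k|\le3s/2$. Then $|v_k\cdot n|,|v_l\cdot n|\le2s$ by (1). Since $0$ lies between $d(o_k)$ and $d(o_l)$, also $|d(t)|\le\frac32s\kappa e<se$. The tetrahedron would be bad. $\square$

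### The projection is a homeomorphism

Let $x\in M$ and $n=\nabla d(x)$. Choose an open ball $U$ about $x$ that meets only cells and faces containing $x$. We claim:

$(*)$ *There are no points $y,y'\in U$, with $y$ in a white cell and $y'$ in a black cell, such that $y'-y$ is a positive multiple of $n$.*

Otherwise, move $y$ and $y'$ slightly into the interiors of those cells, so that the segment between them misses all edges. This segment crosses a face of $M$ from white to black. That face contains $x$, and the direction of the segment is arbitrarily close to $n$. This contradicts Lemma 2.

The point $x$ lies in cells of both colours. By $(*)$, for small $r>0$ the point $x-rn$ lies only in black cells and $x+rn$ lies only in white cells. So each normal segment $\{p+r\nu(p):|r|<\rho\}$ meets $M$ in isolated points, and passes from black to white at each of them. The segment starts black and ends white, so it meets $M$ exactly once.

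Thus $\Pi|_M$ is a continuous bijection from a compact space onto $F$, and hence a homeomorphism. In particular the simplicial complex $M$ is a closed surface.

Finally, $(*)$ shows that projection along $n$ is injective on $M\cap U$. If $x$ is a vertex, its star is a cone with apex $x$, so this projection is injective on the whole star. This proves Theorem A. $\square$

## 3. A dislocation with sharp bounds

### Shapes

Define three classes of Euclidean triangles.

- $K_1$: all sides lie in $[1,\lambda_1]$.
- $K_2$: all sides lie in $[1,\lambda_2]$ and all angles lie in $[\alpha_2,72^\circ]$.
- $K'$: triangles in $K_1$ in which any two sides have sum at most $2.275$.

If the angle $\alpha$ is opposite the side $x$, and the other sides are $y,z$, then
$$4\sin^2\frac\alpha2=\frac{x^2-(y-z)^2}{yz},\qquad \tan^2\frac\alpha2=\frac{x^2-(y-z)^2}{(y+z)^2-x^2}.\tag{2}$$

In $K_1$, the first formula gives $\alpha\le72^\circ$. Also $\cos\alpha\le(y^2+z^2-1)/(2yz)$, and this bound increases in each of $y,z\in[1,\lambda_1]$. So $\alpha\ge\alpha_1$.

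In $K'$, the second formula gives
$$\tan^2\frac\alpha2\ge\frac{1-(\lambda_1-1)^2}{2.275^2-1}>0.232>\tan^2\frac{\alpha_2}2.$$
Hence $K'\subset K_2$.

Write $\operatorname{cis}\phi=\cos\phi+i\sin\phi$. Put $\xi=\operatorname{cis}30^\circ$ and $\eta=\operatorname{cis}150^\circ$, so that $\xi+\eta=i$. The lattice $\Lambda=\mathbb Z\xi+\mathbb Zi$ triangulates $\mathbb C$ by unit equilateral triangles, with edge vectors $\pm\xi,\pm i,\pm\eta$.

The **shape** of a real-linear map $A$ from $\mathbb C$ to an oriented Euclidean plane is the triangle with side lengths $|A\xi|,|Ai|,|A\eta|$. Fix $j\in\{1,2\}$ from now on, and define two sets of orientation-preserving linear maps.

- $\mathcal K$ consists of those with shape in $K_j$.
- $\mathcal B$ consists of those whose shape is isosceles, with apex angle in $[\alpha_2,72^\circ]$ and shortest side $1$.

Then $\mathcal B\subset\mathcal K$. Both sets are invariant under precomposition with rotation by $60^\circ$.

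### The dislocated plane

Let
$$\beta(x)=\min\{1/2,\max\{0,x/\sqrt3\}\},\qquad \Omega=\{x+iy:y\ge\beta(x)\}.$$
The boundary of $\Omega$ consists of the negative real axis, the edge $[0,\xi]$, and a horizontal ray from $\xi$. Each piece lies on a mirror line of the unit triangulation.

Glue $\Omega$ to its complex conjugate by $z\sim\bar z$ for $z\in\partial\Omega$. The result $\Sigma$ is a topological plane tiled by unit equilateral triangles. The vertex $0$ has degree $5$, the vertex $\xi$ has degree $7$, and all others have degree $6$.

Call the edge $[0,\xi]$ the **core**. Off the core the gluing maps are translations, so $dz$ is a well-defined closed form there. For a loop going once counterclockwise around the core,
$$\oint dz=-i.\tag{3}$$
Derivatives on $\Sigma$ are taken in the coordinate $z$. Derivative estimates for Lipschitz maps hold almost everywhere.

Define $J:\mathbb C\to\Sigma$ by
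$$J(x+iy)=x+i\Big(y+\beta\Big(\frac x{1+y}\Big)\Big)\qquad(y\ge0),$$
and extend it by conjugation. The $y$-derivative of the imaginary part is at least $1/2$. Moreover $DJ-I$ vanishes unless $0\le x\le\frac{\sqrt3}2(1+|y|)$, and there it is $O(1/(1+|y|))$. So $H=J^{-1}:\Sigma\to\mathbb C$ is a bi-Lipschitz homeomorphism, with
$$DH=I+O\big(1/(1+|H|)\big).\tag{4}$$
It maps the core to $[0,\sqrt3/2]$.

**Lemma 3.** *There is a continuous map $G_0:\Sigma\to\mathbb C$ that is affine on each triangle, with differential $A\in\mathcal K$. On all but finitely many triangles, the whole segment from $A$ to $1.1I$ lies in $\mathcal K$.*

*Proof.* Put
$$a=\operatorname{cis}72^\circ,\quad c=\operatorname{cis}144^\circ,\quad w=0.23+0.98i,\quad g=a+w,$$
$$(q,r,\omega)=\begin{cases}(1,\ \lambda_1,\ 50.4^\circ)&\text{if }j=1,\\ (\cos72^\circ+\lambda_2\cos\alpha_2,\ 1.16,\ \alpha_2)&\text{if }j=2.\end{cases}$$
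In both cases $a=q+\lambda_j\operatorname{cis}(5\omega/2)$. Put
$$b=q+r\operatorname{cis}\tfrac{3\omega}2,\quad f=q+r\operatorname{cis}\tfrac\omega2,\quad o=q+0.08,\quad u=b-o,\quad v=f-o.$$
To four decimals:

| | $u$ | $v$ | $g-b$ |
|---|---|---|---|
| $j=1$ | $0.2124+1.1386i$ | $0.9837+0.5005i$ | $-0.7533+0.7924i$ |
| $j=2$ | $0.1781+1.1309i$ | $0.9651+0.5033i$ | $-0.7866+0.8001i$ |

Define $G_0$ on the vertices in $\Omega$ by $G_0(\xi)=q$ and, for integers $k,l\ge0$,
$$\begin{aligned}
k\eta+l\bar\eta&\mapsto kc+l\bar c&&(k\ge l),\\
i+k\eta&\mapsto a+kc,\\
2i+k\eta+li&\mapsto g+kc+lu,\\
\xi+k\xi+li&\mapsto o+kv+lu&&(k+l>0),\\
\xi+k\xi+l\bar\xi&\mapsto o+kv+l\bar v&&(k\ge l,\ k>0).
\end{aligned}$$
These formulas cover all vertices in $\Omega$, agree where they overlap, and are real on $\partial\Omega$. Extend by conjugation, and then affinely over each triangle.

Up to conjugation there are five central triangles. Their images are
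$$(0,q,a),\quad(q,b,a),\quad(q,f,b),\quad(q,\bar f,f),\quad(a,b,g),$$
all positively oriented. In the lists and table below, the lengths $1$, $1.16$ and $\lambda_j$ are exact, and the others are rounded to three decimals.

For $j=1$, the first has sides $(1,1,\lambda_1)$, the next three have sides $(\lambda_1,\lambda_1,1.001)$, and the last has sides $(1.001,1.093,1.007)$. All lie in $K_1$.

For $j=2$, all lie in $K_2$:

- The first has sides $(1,1.067,\lambda_2)$ and angles $\alpha_2$, $108^\circ-\alpha_2$, $72^\circ$.
- The second has sides $(1.032,1.16,\lambda_2)$ and angles $\alpha_2$, about $61.5^\circ$ and about $67.1^\circ$.
- The next two have sides $(1.16,1.16,1.007)$ and apex angle $\alpha_2$.
- The last has sides $(1.032,1.122,1.007)$ and lies in $K'$.

Up to conjugation, every other triangle lies in one of seven regions, on each of which $A=DG_0$ is constant. Write $W(p;x,y)=p+\mathbb R_+x+\mathbb R_+y$. A star means that the triangle at the tip is removed. The first and last regions straddle $\partial\Omega$.

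| Region | $A\xi,\ Ai,\ A\eta$ | Lengths, $j=1$ | Lengths, $j=2$ |
|---|---|---|---|
| $W(0;\eta,\bar\eta)$ | $-\bar c,\ c-\bar c,\ c$ | $1,\ \lambda_1,\ 1$ | same |
| $[0,i]+\mathbb R_+\eta$ | $a-c,\ a,\ c$ | $\lambda_1,\ 1,\ 1$ | same |
| $[i,2i]+\mathbb R_+\eta$ | $w-c,\ w,\ c$ | $1.111,\ 1.007,\ 1$ | same |
| $W(2i;i,\eta)$ | $u-c,\ u,\ c$ | $1.160,\ 1.158,\ 1$ | $1.127,\ 1.145,\ 1$ |
| $[2i,\xi+i]+\mathbb R_+i$ | $u-g+b,\ u,\ g-b$ | $1.026,\ 1.158,\ 1.093$ | $1.020,\ 1.145,\ 1.122$ |
| $W^*(\xi;\xi,i)$ | $v,\ u,\ u-v$ | $1.104,\ 1.158,\ 1.001$ | $1.088,\ 1.145,\ 1.007$ |
| $W^*(\xi;\xi,\bar\xi)$ | $v,\ v-\bar v,\ -\bar v$ | $1.104,\ 1.001,\ 1.104$ | $1.088,\ 1.007,\ 1.088$ |

These shapes lie in $K_1$ for $j=1$, and in $K'$ for $j=2$. So does the shape of $1.1I$. The upper bounds defining $K_1$ and $K'$ are convex conditions on $A$, so they hold along the segment from $A$ to $1.1I$.

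For the lower bounds, let $z\in\{\xi,i,\eta\}$. In every row, $Az$ makes an angle of less than $20^\circ$ with $z$. Hence
$$\langle Az,1.1z\rangle\ge1.1\cos20^\circ>1.$$
Both vectors have length at least $1$, so every convex combination of them does too.

All maps on the segment are therefore nondegenerate, and so they preserve orientation, as $1.1I$ does. $\square$

Next we adjust $G_0$ far from the core, so that it matches a prescribed linear map. Write $\operatorname{Lip}$ for the Lipschitz constant.

**Lemma 4.** *For each $\varepsilon>0$ there is $R$ with the following property. For each $B\in\mathcal B$ there is a continuous map $G$ from $\Sigma$ to the target plane of $B$ such that:*

1. *$G=BH$ where $|H|\ge R$, and $|G|\le C(1+|H|)$ everywhere, with $C$ absolute;*
2. *on each triangle, $\operatorname{Lip}(G-A)\le\varepsilon$ for some $A\in\mathcal K$.*

*Proof.* Identify the target with $\mathbb C$ by an orientation-preserving isometry. Join $B_0=1.1I$ to $B_1=B$ by a path $B_s$ in $\mathcal K$: rescale to $I$, change the apex angle, and rotate. The Lipschitz constant of this path is bounded independently of $B$.

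Let $[x]=\min\{1,\max\{0,x\}\}$. For large $L$, define functions on $\Sigma$ by
$$\chi=\big[L^{-1}\log|H|-1\big],\qquad s=\big[L^{-1}\log|H|-2\big],\qquad G=(1-\chi)G_0+\chi B_sH.$$
Since $G_0$ is Lipschitz, $|G_0|=O(1+|H|)$. So the first assertion holds with $R=\exp(3L)$.

On triangles inside $\{|H|\le\exp L\}$ we have $G=G_0$. On any other triangle the gradients of $\chi$ and $s$ are $O(1/(L|H|))$. Together with (4), this gives
$$DG=(1-\chi_0)DG_0+\chi_0B_{s_0}+O(1/L),$$
where $\chi_0,s_0$ are the values at one fixed point of the triangle. Either $s_0=0$ or $\chi_0=1$. So the main term lies in $\mathcal K$, by Lemma 3 in the first case and by the choice of path in the second. Take $L$ large. $\square$

## 4. Proof of Theorem B

Fix a small $\varepsilon>0$. We build an abstract surface $S$ from equilateral triangles of side $e$, together with a degree-one map $S\to F$ that is close to a member of $\mathcal K$ on each triangle. We then replace each image triangle by the flat triangle with the same vertices.

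### Step 1. A field of frames

A smooth triangulation is a homeomorphism from a finite simplicial complex to $F$ that is a smooth embedding on each closed face. It gives the faces affine structures that agree along edges.

**Lemma 5.** *There are a metric $\mathfrak m$ on $F$ within a factor $1+\varepsilon$ of the induced metric, a smooth triangulation $\mathcal T$, and a smooth $\mathbb C$-valued $1$-form $\theta_\sigma$ on each closed face $\sigma$, with the following properties.*

*(a) Each $\theta_\sigma(x):T_xF\to\mathbb C$ is invertible, and its inverse lies in $\mathcal B$ with respect to $\mathfrak m$.*

*(b) For each edge, shared by $\sigma$ and $\sigma'$, there is a sixth root of unity $\zeta$ such that one of the following holds.*

- *$\theta_{\sigma'}=\zeta\theta_\sigma$ at all points of the edge.*
- *The edge is a **crease**: $\theta_{\sigma'}=\zeta\theta_\sigma$ on vectors tangent to the edge, and these values lie in a fixed one of the lines $\mathbb R\xi$, $\mathbb Ri$, $\mathbb R\eta$.*

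*Proof.* Take any smooth triangulation, and choose $6|\chi(F)|$ points in the interiors of faces, where $\chi(F)$ is the Euler characteristic. Near each point take a positively oriented affine coordinate $z$, centred at the point and isometric there. Choose $\mathfrak m$ close to the induced metric and equal to $|dz|^2$ on small disjoint discs $|z|\le r_0$.

Let $k=5$ if $\chi(F)>0$ and $k=7$ if $\chi(F)<0$, and put $\gamma_0=2\pi/k$. Let $\gamma(|z|)$ pass smoothly and monotonically from $\gamma_0$, near $0$, to $\pi/3$, near $r_0$. Put $\ell=1$ if $k=5$, and $\ell=1/(2\sin(\gamma/2))$ if $k=7$. On the sector $0\le\phi=\arg z\le\gamma_0$, define
$$\theta^{-1}(\xi)=\ell\operatorname{cis}\psi,\qquad \theta^{-1}(i)=\ell\operatorname{cis}(\psi+\gamma),\qquad \psi=(1-\gamma/\gamma_0)\phi.$$
Use rotated copies on the other $k-1$ sectors.

Then (a) holds, and $\theta$ is constant near the tip of each sector. The outward unit radial vector has $\theta$-value $\xi/\ell$ on one bounding radius and $i/\ell$ on the other. So these radii satisfy the crease condition.

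Near $|z|=r_0$ the frames are isometric. They send the six unit vectors of $\Lambda$ to the six sixth roots of $\operatorname{cis}((6-k)\phi)$. This defines a smooth unit section of the complex line bundle $TF^{\otimes6}$ near the circle, with index $6-k$. The indices sum to $6\chi(F)$, which is the degree of that bundle. So the section extends to a smooth unit section over the complement of the discs. (If $\chi(F)=0$, there are no discs and the bundle is trivial.) The extension defines isometric frames there, up to sixth roots of unity.

Subdivide the triangulation linearly so that the bounding radii are unions of edges, and choose a branch of $\theta$ on each face. $\square$

Fix these data, and fix $R$ from Lemma 4. Let $n$ be a large integer and let $0<e\le n^{-2}$. Implied constants below may depend on the fixed data, but not on $n$ or $e$. We write $\theta$ for $\theta_\sigma$ when the face is clear.

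### Step 2. Lattice vectors on edges

Divide each face of $\mathcal T$ into $n^2$ triangles in the standard way. To each oriented edge $E$ of this subdivision assign a label $z(E)\in e\Lambda$ within $e$ of $\int_E\theta$, changing sign when $E$ is reversed. Along an edge of $\mathcal T$, choose the label in one face and use its $\zeta$-multiple in the other. Along a crease, choose the label on the corresponding lattice line.

Let $x_1x_2x_3$ be a positively oriented triangle of the subdivision. By Stokes' theorem, the sum $\mu\in e\Lambda$ of its three labels is $O(n^{-2})$. Write $\mu=\mu_1+\mu_2$ with $\mu_1\in e\mathbb Z\xi$ and $\mu_2\in e\mathbb Zi$.

Cut the triangle into three **cells** by joining its barycentre $x_0$ to its corners. Choose $z(x_0x_1)$ by rounding as above, and set
$$z(x_0x_2)=z(x_0x_1)+z(x_1x_2)-\mu_1,\qquad z(x_0x_3)=z(x_0x_2)+z(x_2x_3)-\mu_2.$$
The label sums around the three cells are $\mu_1$, $\mu_2$ and $0$.

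So the counterclockwise labels $z_1,z_2,z_3$ of any cell differ from the corresponding integrals of $\theta$ by $O(n^{-2})$, and
$$z_1+z_2+z_3=-i\zeta t,\qquad \zeta^6=1,\quad t\in e\mathbb Z_{\ge0},\quad t=O(n^{-2}).\tag{5}$$
Here $\zeta$ and $t$ depend on the cell.

### Step 3. Filling one cell

Parametrise a cell $\tau$ affinely by $P:\Delta\to\tau$, where $\Delta\subset\mathbb C$ is a triangle with barycentre $0$. Normalise so that
$$DP(0)=B:=\theta(P(0))^{-1}.$$
Then $DP=B+O(1/n)$, as maps into $\mathbb R^3$. The side vectors of $\Delta$ are $z_k+O(n^{-2})$. Their lengths are comparable to $1/n$, and the angles of $\Delta$ are bounded below.

We define a model $(\Sigma_\tau,H_\tau,G_\tau)$ using (5).

- If $t=0$, take $\mathbb C$ triangulated by $e\Lambda$, with $H_\tau=\mathrm{id}$ and $G_\tau=B$.
- If $t>0$, multiply the coordinate of $\Sigma$ by $t\zeta$ and subdivide its triangles into equilateral triangles of side $e$. Put $H_\tau=t\zeta H$ and $G_\tau=tG$, where $G$ comes from Lemma 4 for the linear map $z\mapsto B(\zeta z)$.

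In both cases
$$DH_\tau=I+O(t/|H_\tau|),\qquad G_\tau=BH_\tau\ \text{ where }|H_\tau|\ge Rt.\tag{6}$$
On each triangle of side $e$ we have $\operatorname{Lip}(G_\tau-A)\le\varepsilon$ for some $A\in\mathcal K$. By (3) and (5), the period of $dz$ around the core is $z_1+z_2+z_3$. (For $t=0$ all periods vanish, as does this sum.)

Start at a vertex of $\Sigma_\tau$ whose $H_\tau$-image is within $O(e)$ of the first corner of $\Delta$. Follow straight segments with displacements $z_1,z_2,z_3$. As long as $|H_\tau|$ is comparable to $1/n$, (6) gives $DH_\tau=I+O(1/n)$. So the image of this path follows $\partial\Delta$ within $O(n^{-2})$. In particular, the path stays away from the core.

*The path closes.* Join its end to its start by the $H_\tau$-preimage of a straight segment, and let $p$ be the vector of that segment. The resulting loop goes once around the core, so its period is $z_1+z_2+z_3$. The added arc therefore has $\int dz=0$. By (6), this integral is also $p+O(|p|/n)$. Hence $p=0$ for large $n$.

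Parametrise the closed path by $X:\partial\Delta\to\Sigma_\tau$, at constant speed on each side, and put $h(y)=H_\tau(X(y))-y$. Then
$$|h|=O(n^{-2}),\qquad \operatorname{Lip}h=O(1/n).$$
The second bound holds on each side by (6). It then holds on all of $\partial\Delta$, because the angles of $\Delta$ are bounded below. Extend the real and imaginary parts of $h$ to $\mathbb C$ with the same bounds. For large $n$, the map $\mathrm{id}+h$ is an orientation-preserving bi-Lipschitz homeomorphism of $\mathbb C$. Put
$$\Psi=(\mathrm{id}+h)^{-1}\circ H_\tau,\qquad T_\tau=\Psi^{-1}(\Delta).$$
We have $\Psi\circ X=\mathrm{id}$. So $T_\tau$ is a disc bounded by the three straight segments, and its corners are vertices of $\Sigma_\tau$.

Define $\Phi_\tau:T_\tau\to\tau$ by
$$\Phi_\tau=P\circ(\mathrm{id}+h)^{-1}\circ B^{-1}\circ G_\tau.$$
This is well defined. Where $|H_\tau|\ge Rt$ it equals $P\circ\Psi$. Elsewhere the argument of $P$ is $O(n^{-2})$, so it lies in $\Delta$. In particular, $\Phi_\tau$ maps each side of $T_\tau$ affinely onto a side of $\tau$.

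The map $P\circ(\mathrm{id}+h)^{-1}\circ B^{-1}$ differs from the inclusion $T_{P(0)}F\subset\mathbb R^3$ by a map with Lipschitz constant $O(1/n)$. So on each triangle of side $e$ contained in $T_\tau$,
$$\operatorname{Lip}(\Phi_\tau-A)\le2\varepsilon+O(1/n)\quad\text{for some }A\in\mathcal K.\tag{7}$$
Also, within distance $e$ of $\partial T_\tau$, (6) gives
$$D\Phi_\tau=B+O(1/n)=\theta(\Phi_\tau)^{-1}+O(1/n).\tag{8}$$

### Step 4. Gluing

Glue the discs $T_\tau$ isometrically along their sides, in the same pattern as the cells. This gives a closed flat surface $S$ with cone points, and the maps $\Phi_\tau$ combine to a continuous map $\Phi:S\to F$.

Each $\Phi_\tau$ takes values in the disc $\tau$ and agrees on the boundary with the homeomorphism $P\circ\Psi$. So $\Phi$ is homotopic to an orientation-preserving homeomorphism, and has degree one.

Identified sides begin and end at vertices, and their vectors agree up to a sixth root of unity. So in local coordinates each gluing is a symmetry of $e\Lambda$, and the lattice lines continue across it. All cone points are vertices. Each component of the complement of the lattice lines therefore develops isometrically onto an open lattice triangle. Thus $S$ is tiled by equilateral triangles of side $e$.

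A tile contained in one $T_\tau$ satisfies (7). Consider instead a tile whose interior meets a glued side. Its interior contains no corner, since corners are vertices. Its interior meets no crease, since the sides on creases run along lattice lines. By Lemma 5(b), the field $\theta(\Phi)^{-1}$, written in one coordinate on the tile, is continuous in the interior. It is piecewise Lipschitz with bounded constant, so it varies by $O(e)$. By (8), $\operatorname{Lip}(\Phi-A)=O(1/n)$ on this tile for some $A\in\mathcal B$.

Now fix $n$ large. For every $e\le n^{-2}$ and every tile, we have
$$\operatorname{Lip}(\Phi-A)\le3\varepsilon.\tag{9}$$
Here $A:\mathbb C\to T_xF$ lies in $\mathcal K$ with respect to $\mathfrak m$, and $x$ is within $O(1/n)$ of the image of the tile.

### Step 5. Straightening

Let $\Phi':S\to\mathbb R^3$ be affine on tiles and equal to $\Phi$ at vertices. By (9), the side lengths of each image triangle, divided by $e$, are within $C\varepsilon$ of those of a triangle in $K_j$. The constant $C$ is absolute.

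For small $\varepsilon$ and large $n$, (9) also shows that $\Pi\circ\Phi'$ is an orientation-preserving smooth embedding on each closed tile. So it is a local homeomorphism across edges, and a branched covering of $F$ with branching possible only at vertices. It is homotopic to $\Phi$ through $\Pi\circ((1-s)\Phi+s\Phi')$, so it has degree one. A branched covering of degree one is a homeomorphism.

Thus $M=\Phi'(S)$ is an embedded inscribed triangulated surface, and $\Pi|_M$ is a homeomorphism. At a vertex, $D\Pi$ is orthogonal projection to the tangent plane of $F$. The incident faces therefore project to that plane with positive orientation and total angle $2\pi$. So the star is a graph, and $M$ is a mesh over $F$.

Triangles in $K_j$ have sides in $[1,\lambda_j]$ and angles in $[\alpha_j,72^\circ]$. Apply the construction with $e/(1-C\varepsilon)$ in place of $e$, so that all edges have length at least $e$. Since $\varepsilon$ was arbitrarily small, Theorem B follows. $\square$

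## 5. Proof of Theorem C

We use two classical facts about a closed surface built from flat triangles.

- If all cone angles are at least $2\pi$, every disc with rectifiable boundary satisfies $4\pi\,\mathrm{area}\le\mathrm{perimeter}^2$. This is Alexandrov's isoperimetric inequality [2, §2].
- If all cone angles are at most $2\pi$, then $r^{-2}\operatorname{area}B(x,r)$ is nonincreasing in $r$. This is the Bishop–Gromov inequality [1, §10.6].

Join a unit sphere to a fixed surface of the given genus by a thin tube, and smooth the junctions. We obtain a surface $F$ containing a round cylinder of length $1$ and radius $\delta$. The middle circle of the cylinder bounds a disc of area at least $1$. The intrinsic diameter of $F$ is at most a constant $D$ independent of $\delta$.

Let $M$ be a sufficiently fine mesh in the sequence, with shortest edge $e$. Its normals are close to those of $F$, so $\Pi|_M$ is $(1+o(1))$-bi-Lipschitz for the path metrics. Replace each face by an equilateral triangle of side $e$. The resulting surface $S$ is $L$-bi-Lipschitz to $F$, where $L$ depends only on $Q$ and $\alpha$.

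If every vertex had degree at least $6$, the first fact, applied to the disc above, would give
$$4\pi L^{-2}\le(2\pi\delta L)^2.$$
If every vertex had degree at most $6$, apply the second fact at a point of the middle circle, with radii $1/(2L)$ and $LD$. The smaller ball lies in the image of the cylinder, so
$$L^{-2}\le\operatorname{area}S\le(2L^2D)^2\cdot2\pi\delta L^2.$$
Choose $\delta$ so small that both inequalities fail. Then $M$ has a vertex of degree at most $5$ and a vertex of degree at least $7$.

The angle sum at each vertex of $M$ is $360^\circ+o(1)$. So some angle is at least $72^\circ-o(1)$, and some angle is at most $360^\circ/7+o(1)$. By (2), the side opposite an angle $\gamma$ is at least $2\sin(\gamma/2)$ times the shorter adjacent side. Hence the edge ratio is at least $2\sin36^\circ-o(1)$. $\square$
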